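\documentclass[12pt,a4paper,reqno]{article}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\one}{\mathbf 1}
\newcommand{\proofstep}[1]{\par\medskip\noindent\textbf{#1}\enspace\ignorespaces}
\title{\large\textbf{The H\'enon-Lane-Emden problem in odd order:\\ a sharp Liouville theorem}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Lane-Emden system is the Euler-Lagrange equation of the Sobolev embedding of $W^{2,p}$. We study the corresponding equation of odd order $m=2k+1\ge3$,
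\[
(-\Delta)^k(-\Delta_p)(-\Delta)^ku=|x|^\sigma u^q,\qquad x\in\R^N,
\]
written as a system with positive components. For all $p>1$, $q>0$ and $\sigma>-2$, we prove that a positive entire solution exists if and only if
\[
\frac{N+\sigma}{q+1}\le\frac Np-m .
\]
No symmetry, growth or decay is assumed. Nonexistence is also proved when $(-\Delta)^k$ is replaced by any fractional power of order less than $N$. The main step is a localized inequality for the $p$-Laplacian, obtained from a test function built on running minima along lines. Combined with the interval comparison from the recent proof of the Lane-Emden conjecture, it controls the Pohozaev flux. A uniform local energy bound follows, and scaling completes the proof.
\\[0.3em]
\textbf{Keywords:} Lane-Emden system, Liouville theorem, $p$-Laplacian, higher order Sobolev inequality, Pohozaev identity.\\[0.3em]
\textbf{AMS Subject Classification (2020):} 35B53, 35J92, 35J47, 35J30.
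\end{abstract}

\section{Introduction}

Let $N\ge2$, $k\ge1$, $p>1$, $q>0$ and $\sigma>-2$. This paper concerns the equation
\begin{equation}\label{eq:equation}
(-\Delta)^k(-\Delta_p)(-\Delta)^ku=|x|^\sigma u^q,\qquad x\in\R^N,
\end{equation}
where $\Delta_pw=\Div(|\nabla w|^{p-2}\nabla w)$. We read it as the system
\begin{equation}\label{eq:system}
\begin{cases}
-\Delta u_j=u_{j+1}, & 0\le j\le2k,\ j\ne k,\\
-\Delta_pu_k=u_{k+1},
\end{cases}
\qquad u_{2k+1}:=|x|^\sigma u_0^q,
\end{equation}
with $u_0=u$. A positive entire solution consists of positive functions $u_0,\dots,u_{2k}\in C(\R^N)$, with $u_k\in W^{1,p}_{\rm loc}$, satisfying \eqref{eq:system} in distributions.

Equation \eqref{eq:equation} belongs to a family indexed by the order $m$ of a Sobolev embedding. Put $\nabla^m=\Delta^k$ if $m=2k$ and $\nabla^m=\nabla\Delta^k$ if $m=2k+1$. The family consists of the Euler-Lagrange equations of
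\begin{equation}\label{eq:functional}
\frac1p\int|\nabla^mu|^p\,dx-\frac1{q+1}\int|x|^\sigma u^{q+1}\,dx,
\end{equation}
and \eqref{eq:equation} is the case $m=2k+1$. The exponents are called subcritical if
\begin{equation}\label{eq:subcritical}
\frac{N+\sigma}{q+1}>\frac Np-m .
\end{equation}
For $m=2$, the substitution $v=(-\Delta u)^{p-1}$ gives the H\'enon-Lane-Emden system
\[
-\Delta u=v^{1/(p-1)},\qquad -\Delta v=|x|^\sigma u^q,
\]
and \eqref{eq:subcritical} says that the exponents lie below the critical hyperbola. The Lane-Emden conjecture is therefore the case $m=2$, $\sigma=0$ of the following question: does \eqref{eq:subcritical} exclude positive entire solutions in every order?

For $m=1$ and $\sigma=0$, the answer was given by Gidas and Spruck \cite{GS} when $p=2$, and by Serrin and Zou \cite{SZ} for general $p$. The weighted $p$-Laplace equation is treated by Lu and Zhang \cite{LZ2}. For $p=2$ and higher orders, conformal methods apply; see Lin \cite{Lin}, Wei and Xu \cite{WX}, and Dai and Qin \cite{DQ}.

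For $m=2$, Busca and Man\'asevich \cite{BM} covered part of the subcritical range. Pol\'a\v cik, Quittner and Souplet \cite{PQS} completed dimension three, and Souplet \cite{So} settled dimension four. Lu and Zhang \cite{LZ} used an Obata-Picone identity to cover a disk tangent to the hyperbola, and their paper gives a fuller history. The whole conjecture, with H\'enon weights, was proved in the OpenAI preprint \cite{OA} by comparing level intervals of the two sources on parallel lines. Mitidieri \cite{Mi} gave another proof. Le \cite{Le} then treated the polyharmonic system, to which the even orders reduce, and Mei and Wei \cite{MW} treated the fractional system. The fractional $p$-Laplace equation is considered in \cite{Fr}.

For odd $m\ge3$ and $p\ne2$ we know of no sharp result. There is no Kelvin transform, and no explicit critical solution on which to model an Obata identity. Moreover, the arguments of \cite{OA,Mi} represent each component as a linear potential of its source, which is impossible for the component $u_k$. Our main result settles these orders.

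\begin{theorem}\label{thm:main}
Let $N\ge2$, $k\ge1$, $m=2k+1$, $p>1$, $q>0$ and $\sigma>-2$. Then \eqref{eq:system} has a positive entire solution if and only if
\begin{equation}\label{eq:existence}
\frac{N+\sigma}{q+1}\le\frac Np-m .
\end{equation}
In that case there is a radial one.
\end{theorem}

Nonexistence is a special case of a statement in real order. For $0<\gamma<N$, let $I_\gamma h=K*h$ be the Riesz potential, with $K(x)=c_{N,\gamma}|x|^{\gamma-N}$. Consider
\begin{equation}\label{eq:integral}
u=I_\gamma w,\qquad -\Delta_pw=z,\qquad z=I_\gamma(|x|^\sigma u^q),\qquad x\in\R^N .
\end{equation}
A positive solution is a triple of positive continuous functions, with $w\in W^{1,p}_{\rm loc}$, satisfying the middle equation weakly and the other two pointwise.

\begin{theorem}\label{thm:integral}
Let $N\ge2$, $0<\gamma<N$, $p>1$, $q>0$ and $\sigma>-\gamma$. If \eqref{eq:subcritical} holds with $m=1+\gamma$, then \eqref{eq:integral} has no positive solution.
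\end{theorem}

The doubling method of \cite{PQS} turns Theorem~\ref{thm:main} into a local estimate. When $q>p-1$, set $\alpha_0=mp/(q+1-p)$, $\alpha_{k+1}=(p-1)\alpha_k+p$, and $\alpha_{j+1}=\alpha_j+2$ for $j\ne k$.

\begin{corollary}\label{cor:universal}
Let $\sigma=0$ and $q>p-1$, and assume \eqref{eq:subcritical} with $m=2k+1$. Every positive solution of \eqref{eq:system} in a domain $U\ne\R^N$ satisfies
\[
u_j(x)\le C(N,k,p,q)\operatorname{dist}(x,\partial U)^{-\alpha_j},\qquad 0\le j\le2k .
\]
\end{corollary}

\begin{remark}
These results extend the method of \cite{OA} to a quasilinear problem. They do not settle the harder questions that remain around the conjecture: the parabolic system in dimensions $N\le5$ (see \cite{Pa}), the system on Heisenberg groups (see \cite{He}), and systems without variational structure. Positivity of all the $u_j$ is a hypothesis here. We do not deduce it from $u>0$.
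\end{remark}

\proofstep{Outline of the proof of Theorem \ref{thm:integral}.}
Put $g=|x|^\sigma u^q$ and
\begin{equation}\label{eq:H}
H=gu+wz+|\nabla w|^p,\qquad
\delta=\frac{N+\sigma}{q+1}-\frac Np+1+\gamma>0 .
\end{equation}
A localized Pohozaev identity equates $\delta$ times the local energy with a radial flux. We show that the flux in a fixed direction is nonpositive, apart from errors that can be absorbed. This directional inequality combines three estimates, for the gradient term, the power term and the Riesz interaction. Averaging over directions close to the radial one gives
\[
\int_{B_1}H\,dx\le C
\]
for every solution. Rescaling then forces $\int_{B_R}gu\to0$ as $R\to\infty$, which is impossible.

The interval comparison in Lemma~\ref{lem:interaction}, the potential form of the Pohozaev identity, and the averaging over caps of directions come from \cite{OA}. The new ingredient is Lemma~\ref{lem:gradient}. It can be viewed as a localized, infinitesimal relative of the P\'olya-Szeg\H o inequality for Brock's continuous Steiner symmetrization \cite{Br}, although no rearrangement is performed.

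\proofstep{Organization of the paper.}
Section~\ref{sec:reduction} reduces \eqref{eq:system} to \eqref{eq:integral} and derives $L^1$ bounds. Section~\ref{sec:directional} proves the directional inequality. Section~\ref{sec:local} contains the local energy bound and the proof of Theorem~\ref{thm:integral}. Section~\ref{sec:existence} constructs radial solutions and proves Theorem~\ref{thm:main} and Corollary~\ref{cor:universal}.

Unless stated otherwise, $c$ and $C$ are positive constants depending only on $N,\gamma,p,q,\sigma$.

\section{Reduction and a priori estimates}\label{sec:reduction}

\subsection{Known results}

\begin{lemma}\label{lem:known}
Let $w,z$ be positive and continuous on $\R^N$, with $w\in W^{1,p}_{\rm loc}$ and $-\Delta_pw=z$. Then $p<N$, $w\in C^1(\R^N)$, and for all $R,M>0$,
\begin{equation}\label{eq:known}
\int_{B_R}z\le CR^{N-p}\Bigl(\inf_{B_R}w\Bigr)^{p-1},\qquad
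\int_{B_4\cap\{w\le M\}}|\nabla w|^p\le CM^p .
\end{equation}
\end{lemma}

For $p\ge N$, positive $p$-superharmonic functions on $\R^N$ are constant \cite{HKM}. The $C^1$ regularity is in \cite{DB,To}. The first inequality follows from the lower Wolff potential bound of Kilpel\"ainen and Mal\'y \cite{KM},
\[
w(x)\ge c\int_0^{4R}\Bigl(t^{p-N}\int_{B_t(x)}z\Bigr)^{1/(p-1)}\frac{dt}t .
\]
The second follows by testing with $(M-w)_+\zeta^p$, where $\zeta$ is a cutoff function equal to $1$ on $B_4$.

We also use a standard regularization. Let $L_j(\xi)=\frac1p(j^{-2}+|\xi|^2)^{p/2}$.

\begin{lemma}\label{lem:approx}
In the setting of Lemma~\ref{lem:known}, there are polynomials $W_j$ such that $W_j\to w$ in $C^1(\overline B_3)$ and $-\Div\nabla L_j(\nabla W_j)\to z$ uniformly on $\overline B_3$.
\end{lemma}

\begin{proof}
Take smooth $z_j\to z$ uniformly on $\overline B_4$. Let $w_j$ solve $-\Div\nabla L_j(\nabla w_j)=z_j$ in $B_4$, with $w_j-w\in W_0^{1,p}(B_4)$. These functions are smooth in $B_4$. By \cite{DB,To}, they are locally bounded in $C^{1,\theta}$ for some $\theta>0$, uniformly in $j$. Uniqueness for the limiting Dirichlet problem gives $w_j\to w$ in $C^1(\overline B_3)$. Now choose $W_j$ sufficiently close to $w_j$ in $C^2(\overline B_3)$.
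\end{proof}

\subsection{Reduction to the integral system}

\begin{proposition}\label{prop:reduction}
If \eqref{eq:system} has a positive entire solution, then $2k<N$, and $(u,w,z)=(u_0,u_k,u_{k+1})$ solves \eqref{eq:integral} with $\gamma=2k$.
\end{proposition}

\begin{proof}
Since $u_0$ is positive, superharmonic and nonconstant, $N\ge3$. For $j\ne k$, the Riesz decomposition gives $u_j=c_j+I_2u_{j+1}$ with $c_j\ge0$.

If $c_0>0$, then $u_{2k}\ge c_0^qI_2(|x|^\sigma)=\infty$, because $\sigma>-2$. If $c_j>0$ with $j\ne0,k+1$, then $u_{j-1}\ge I_2c_j=\infty$. If $c_{k+1}>0$, then \eqref{eq:known} fails for large $R$. Hence every $c_j$ vanishes.

The $k$-fold convolution of the Newton kernel is the kernel of $I_{2k}$ if $2k<N$, and is infinite otherwise. The proposition follows.
\end{proof}

\subsection{Scaling and $L^1$ bounds}

From here to the end of Section~\ref{sec:local}, $(u,w,z)$ is a positive solution of \eqref{eq:integral}. Splitting $w$ by a cutoff shows that $u\in C^1(\R^N)$. Thus $g=|x|^\sigma u^q$ is locally integrable, and is $C^1$ away from the origin. Define the measure
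\[
d\pi(x,y)=g(x)w(y)K(x-y)\,dx\,dy .
\]
Its marginals are $gu\,dx$ and $wz\,dy$.

\begin{proposition}\label{prop:L1}
We have $q>p-1$ and
\begin{equation}\label{eq:L1}
\int_{B_8}(u+w+z+g)\le C .
\end{equation}
Moreover, for $0<\ell\le1$,
\begin{equation}\label{eq:far}
\pi\bigl\{|x-y|\ge\ell,\ x\in B_4\text{ or }y\in B_4\bigr\}\le C\ell^{\gamma-N}.
\end{equation}
\end{proposition}

\begin{proof}
The equations and \eqref{eq:known} give
\[
\inf_{B_R}u\ge cR^\gamma\inf_{B_R}w,\qquad
cR^{\gamma+\sigma}\Bigl(\inf_{B_R}u\Bigr)^q\le\inf_{B_R}z\le CR^{-p}\Bigl(\inf_{B_R}w\Bigr)^{p-1}.
\]
Hence $(\inf_{B_R}w)^{q+1-p}R^{p+\sigma+(q+1)\gamma}\le C$. Since $\inf_{B_R}w\le w(0)$, letting $R\to\infty$ excludes $q\le p-1$. Taking $R=8$, we see that the infima of $w$, $z$ and $u$ on $B_8$ are at most $C$.

For $x'\in B_8$, $x\in B_4$ and all $y$, the kernel satisfies
\[
\one_{B_8}(y)+\int_{B_8}K(\xi-y)\,d\xi\le CK(x'-y),\qquad
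K(x-y)\one_{\{|x-y|\ge\ell\}}\le C\ell^{\gamma-N}K(x'-y).
\]
Integrate these against $w(y)\,dy$ and $g(y)\,dy$, and take the infimum over $x'$. The first inequality gives \eqref{eq:L1}. The second, together with \eqref{eq:L1}, gives \eqref{eq:far}.
\end{proof}

Set $\alpha=(\sigma+p(1+\gamma))/(q+1-p)$. For every $R>0$, the triple
\begin{equation}\label{eq:scaling}
\bigl(R^\alpha u(Rx),\ R^{\alpha+\gamma}w(Rx),\ R^{(p-1)(\alpha+\gamma)+p}z(Rx)\bigr)
\end{equation}
is again a positive solution of \eqref{eq:integral}.

\section{A directional inequality}\label{sec:directional}

In this section $0<\ell\le1/10$, and $\chi\ge0$ is a Lipschitz function with
\[
\supp\chi\subset\{1\le|x|\le2\},\qquad\|\chi\|_\infty+\|\nabla\chi\|_\infty\le\Lambda .
\]
We fix a ball $\Omega\subset B_2$ containing the $3\ell$-neighborhood of $\supp\chi$. For a unit vector $e$, write $w_e=e\cdot\nabla w$ and $D_e(x,y)=((x-y)\cdot e)^2/|x-y|^2$. Define
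\begin{equation}\label{eq:flux}
\mathcal P_e(\chi)=\int\chi\Bigl(\frac{q+2}{q+1}\,gu-\frac1p|\nabla w|^p+|\nabla w|^{p-2}w_e^2\Bigr)dx
-(N-\gamma)\int\chi(x)D_e\,d\pi .
\end{equation}
We denote by $\E$ the mean over $e\in S^{N-1}$.

\begin{proposition}[Directional inequality]\label{prop:directional}
There are numbers $\mathcal R_e\ge0$, independent of $\chi$, such that
\begin{equation}\label{eq:directional}
\mathcal P_e(\chi)\le C\Lambda\Bigl(\ell\int_\Omega H+\ell^{\gamma-N}+\mathcal R_e\Bigr)
\end{equation}
and, for every $M>0$,
\begin{equation}\label{eq:remainder}
\E\,\mathcal R_e\le C\Bigl(\frac1{M\ell^N}\int_\Omega H+M^p+\ell^{-N}\Bigr).
\end{equation}
\end{proposition}

We first introduce a functional $T$. We then bound $T[w;z]$ and $T[g;u]$ from above, and their sum from below.

\subsection{A functional built on running minima}

Let $h$ be $C^1$ and $V$ be continuous in the $3\ell$-neighborhood of $\supp\chi$. Put
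\[
\mu_h(x,t)=\min_{0\le s\le t}h(x+se),\qquad
\xi_{h,e}(x)=\int_0^\ell\chi(x+te)\one_{\{\mu_h(x,t)=h(x)\}}\,dt ,
\]
and
\[
T_e[h;V]=\int V\,\xi_{h,e}\,h_e\,dx,\qquad T=\tfrac12(T_e+T_{-e}).
\]
Note that $\xi_{h,e}=0$ where $h_e<0$.

Let $\nu_h(y,t)=\mu_h(y-te,t)$ be the minimum of $h$ on the segment $[y-te,y]$. It is Lipschitz and nonincreasing in $t$, and for almost every $t$,
\[
-\partial_t\nu_h(y,t)=h_e(y-te)\one_{\{\nu_h(y,t)=h(y-te)\}} .
\]
The substitution $y=x+te$ therefore gives
\begin{equation}\label{eq:stieltjes}
T_e[h;V]=\int\chi(y)\int_0^\ell V(y-te)\,d_t\bigl(-\nu_h(y,t)\bigr)\,dy .
\end{equation}
By Helly's theorem, $T_e[h;V]$ is continuous under uniform convergence of $h$ and $V$.

To describe the error terms, set
\[
\underline h_e(x)=\inf_{0\le s\le\ell/2}h(x+se),\qquad
S_e=\{x\in\Omega:\ \underline w_e(x)=w(x)\}.
\]

\subsection{The gradient term}

\begin{lemma}\label{lem:gradient}
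We have
\[
T[w;z]\le\int\chi\Bigl(\frac1p|\nabla w|^p-|\nabla w|^{p-2}w_e^2\Bigr)
+C\Lambda\ell\int_\Omega|\nabla w|^p+C\Lambda\int_{S_e\cup S_{-e}}|\nabla w|^p .
\]
\end{lemma}

\begin{proof}
Let $W$ be a polynomial, and let $L\ge0$ be a smooth, convex, radial function on $\R^N$. Put $A=\nabla L(\nabla W)$, $A_e=A\cdot e$, $Z=-\Div A$ and $\mu=\mu_W$. When no argument is shown, $L$ means $L(\nabla W)$. We claim that
\begin{equation}\label{eq:polynomial}
T_e[W;Z]\le\int\chi\bigl(L-2A_e(W_e)_+\bigr)
+C\Lambda\ell\int_\Omega\bigl(L+|A||\nabla W|\bigr)+2\Lambda\int_{S(W)}|A||\nabla W| ,
\end{equation}
where $S(W)=\{x\in\Omega:\mu(x,\ell)=W(x)\}$.

\proofstep{Step 1: A Lipschitz test function.}
For $\vartheta>0$, let
\[
\xi^\vartheta(x)=\int_0^\ell\chi(x+te)\Bigl(1-\frac{W(x)-\mu(x,t)}\vartheta\Bigr)_+dt,\qquad
\Theta(x,t)=\frac1\vartheta\one_{\{0<W(x)-\mu(x,t)<\vartheta\}} .
\]
The function $\xi^\vartheta$ is Lipschitz with compact support, and it converges boundedly to $\xi_{W,e}$ as $\vartheta\to0$. Since $A\cdot\nabla W_e=\partial_eL$, integration by parts gives
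\[
\int Z\xi^\vartheta W_e=\int(W_eA-Le)\cdot\nabla\xi^\vartheta .
\]
The part of $\nabla\xi^\vartheta$ in which the derivative falls on $\chi$ is bounded by $\Lambda\ell$. Its contribution is included in the second term of \eqref{eq:polynomial}. The rest of the integral equals
\begin{equation}\label{eq:G}
\int\!\!\int_0^\ell\chi(x+te)\,\Theta\,G\,dt\,dx,\qquad G=(W_eA-Le)\cdot(\nabla\mu-\nabla W),
\end{equation}
where $\nabla\mu$ is the gradient in $x$.

\proofstep{Step 2: Convexity and reflection.}
With
\[
\mathcal B=L(\nabla\mu)-L-A\cdot(\nabla\mu-\nabla W)\ge0,
\]
we have $G=W_eL(\nabla\mu)-W_e\mathcal B-L\mu_e$.

Where $W(x)>\mu(x,t)$, the minimum is not attained at the endpoint $x$. So $\mu(x+se,t)=\mu(x,t+s)$ for small $|s|$, and $\mu_e=\partial_t\mu\le0$ almost everywhere on this set.

The vectors $\nabla\mu$ and $\nabla\mu-2\mu_ee$ have the same length. Applying the convexity of $L$ to the second one gives $\mathcal B\ge2A_e|\partial_t\mu|$. We use this where $W_e>0$. It follows that, almost everywhere on $\{\Theta\ne0\}$,
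\begin{equation}\label{eq:three}
G\le W_eL(\nabla\mu)+(W_e)_-\mathcal B+\bigl(L-2A_e(W_e)_+\bigr)|\partial_t\mu| .
\end{equation}

\proofstep{Step 3: The first two terms.}
Substitute $y=x+te$ in \eqref{eq:G} and fix $y$, so that the weight $\chi(y)$ is constant. Put $f(t)=W(y-te)$; then $W_e=-f'$. The set
\[
\{t\in(0,\ell):f(t)>\nu_W(y,t)\}
\]
is a union of at most $\deg W$ intervals $(t_1,t_2)$. On each of them $\nu_W(y,t)=f(t_1)$.

For such $t$ we have $\mu(x',t)\le W(x'+(t-t_1)e)$ for all $x'$, with equality at $x'=y-te$. Hence, for almost every $y$,
\[
\nabla\mu(y-te,t)=\nabla W(y-t_1e)\qquad\text{for almost every }t\in(t_1,t_2).
\]
In particular, $L(\nabla\mu)$ is constant on the interval, and
\[
\int_{t_1}^{t_2}\Theta\,W_eL(\nabla\mu)\,dt
=-L\bigl(\nabla W(y-t_1e)\bigr)\min\Bigl\{1,\frac{f(t_2)-f(t_1)}\vartheta\Bigr\}\le0 .
\]

The second term in \eqref{eq:three} contributes only on
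\[
\{t\in(t_1,t_2):\ f'(t)>0,\ f(t)-f(t_1)<\vartheta\}.
\]
This set shrinks to $t_1$ as $\vartheta\to0$. Indeed, $f>f(t_1)$ on $(t_1,t_2)$. Also, either $f(t_2)>f(t_1)$, or the polynomial $f$ decreases just before $t_2$. Now $\mathcal B\to0$ as $t\to t_1$, while $\int_{t_1}^{t_2}\Theta|f'|\,dt\le\deg W$. By dominated convergence in $y$, the contribution of the second term tends to zero.

\proofstep{Step 4: The third term.}
Here we fix $x$. Since $\mu(x,\cdot)$ is nonincreasing and starts from $W(x)$,
\[
\int_0^\ell\Theta|\partial_t\mu|\,dt=\min\Bigl\{1,\frac{W(x)-\mu(x,\ell)}\vartheta\Bigr\}
\longrightarrow1-\one_{S(W)}(x)\qquad(x\in\Omega).
\]
We also have $|\chi(x+te)-\chi(x)|\le\Lambda\ell$ and $L\ge0$. Letting $\vartheta\to0$ proves \eqref{eq:polynomial}.

\proofstep{Step 5: Passage to $w$.}
Apply \eqref{eq:polynomial} to the pairs $(W_j,L_j)$ of Lemma~\ref{lem:approx}. By \eqref{eq:stieltjes}, the left-hand side tends to $T_e[w;z]$. Uniform convergence gives $\limsup_j\one_{S(W_j)}\le\one_{S_e}$. Hence
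\[
T_e[w;z]\le\int\chi\Bigl(\frac1p|\nabla w|^p-2|\nabla w|^{p-2}(w_e)_+^2\Bigr)
+C\Lambda\ell\int_\Omega|\nabla w|^p+2\Lambda\int_{S_e}|\nabla w|^p .
\]
Averaging the inequalities for $e$ and $-e$ proves the lemma.
\end{proof}

\subsection{The power term}

\begin{lemma}\label{lem:power}
We have $T[g;u]\le(1+C\ell)\frac q{q+1}\int\chi gu$.
\end{lemma}

\begin{proof}
On the support of the measure $d_t\nu_g(y,t)$ we have $g(y-te)=\nu_g(y,t)$. Since $u=|x|^{-\sigma/q}g^{1/q}$ and $|y|\ge1$, it follows there that
\[
u(y-te)\le(1+C\ell)|y|^{-\sigma/q}\nu_g(y,t)^{1/q}.
\]
The inner integral in \eqref{eq:stieltjes} is therefore at most
\[
(1+C\ell)|y|^{-\sigma/q}\int_0^{g(y)}s^{1/q}\,ds=(1+C\ell)\frac q{q+1}g(y)u(y).
\]
The same holds for $-e$.
\end{proof}

\subsection{The interaction term}

\begin{lemma}\label{lem:interaction}
We have
\[
\begin{aligned}
T[g;u]+T[w;z]\ge{}&\int\chi(x)\bigl(2-(N-\gamma)D_e\bigr)d\pi\\
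&-C\Lambda\Bigl(\ell\int_\Omega H+\ell^{\gamma-N}
+\sum_\pm\int_\Omega\bigl(u\,\underline g_{\pm e}+z\,\underline w_{\pm e}\bigr)\Bigr).
\end{aligned}
\]
\end{lemma}

\begin{proof}
\proofstep{Step 1: Short intervals.}
Parametrize the lines parallel to $e$ by $\lambda\in e^\perp\setminus\{0\}$. For $h\in\{g,w\}$ and $s>0$, a component $I=(a,b)$ of $\{h>s\}$ on such a line is called \emph{short} if $|I|\le\ell$. Let $\chi_I$ be the mean of $\chi$ on $I$.

By Sard's theorem on the line, for almost every $s$ each short interval meeting $\supp\chi$ has $h_e(a)>0>h_e(b)$. Both $\xi_{h,e}(a)$ and $\xi_{h,-e}(b)$ are at least $|I|\chi_I$. For $V\ge0$, the one-dimensional area formula thus gives
\begin{equation}\label{eq:short}
T[h;V]\ge\int_{e^\perp}\!\int_0^\infty\sum_{I\text{ short}}\chi_I\,|I|\,\frac{V(a)+V(b)}2\,ds\,d\lambda .
\end{equation}

Let $h^\flat(x)$ be the measure of the set of levels $s$ for which $x$ lies in a short interval. A longer interval through $x$ contains $[x,x+\ell e/2]$ or $[x-\ell e/2,x]$. Therefore
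\begin{equation}\label{eq:flat}
0\le h-h^\flat\le\underline h_e+\underline h_{-e}.
\end{equation}

\proofstep{Step 2: One pair of intervals.}
This is the midpoint argument of \cite{OA}. Let $K_0=(K-K(\ell e))_+$. Take a short interval $I$ for $g$ and a short interval $J$ for $w$, lying on lines at distance $d>0$. The restriction $\kappa(t)=K_0\bigl(\sqrt{d^2+t^2}\,e\bigr)$ is Lipschitz, even, and nonincreasing for $t>0$. Put
\[
\tau_I=\frac{|I|}2\sum_{a\in\partial I}\int_J\kappa(a-t')\,dt'\ge0,\qquad
\tau_J=\frac{|J|}2\sum_{a\in\partial J}\int_I\kappa(t-a)\,dt\ge0 .
\]
Let $c_I,c_J$ be the midpoints. Integration by parts gives
\[
\tau_I+\tau_J=\int_I\!\int_J\bigl[2\kappa+(t-t')\kappa'\bigr](t-t')\,dt'dt-(c_I-c_J)\,\Gamma'(c_I-c_J),
\]
where $\Gamma=\kappa*\one_{I-c_I}*\one_{J-c_J}$. A convolution of symmetric decreasing functions is symmetric decreasing. Hence $-(c_I-c_J)\Gamma'(c_I-c_J)\ge0$.

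In terms of the points $x\in I$ and $y\in J$, the integrand equals
\[
Q(x,y)=\bigl[(2-(N-\gamma)D_e)K(x-y)-2K(\ell e)\bigr]\one_{\{|x-y|<\ell\}},
\]
and $|Q|\le CK(x-y)$. If $Q$ does not vanish on $I\times J$, then $I\cup J$ has diameter at most $3\ell$. So $|\min\{\chi_I,\chi_J\}-\chi(x)|\le3\Lambda\ell\,\one_\Omega(x)$ for $x\in I$. We obtain
\begin{equation}\label{eq:pair}
\chi_I\tau_I+\chi_J\tau_J\ge\min\{\chi_I,\chi_J\}(\tau_I+\tau_J)
\ge\int_I\!\int_J\bigl[\chi(x)Q-C\Lambda\ell\,\one_\Omega(x)K\bigr].
\end{equation}

\proofstep{Step 3: Summation.}
Insert $u\ge K_0*w^\flat$ and $z\ge K_0*g^\flat$ in \eqref{eq:short}. Then integrate \eqref{eq:pair} over both lines and both levels. This yields
\[
T[g;u]+T[w;z]\ge\iint\chi(x)Q(x,y)g^\flat(x)w^\flat(y)\,dx\,dy-C\Lambda\ell\int_\Omega gu .
\]
By \eqref{eq:flat}, replacing $g^\flat w^\flat$ by $gw$ costs at most
\[
C\Lambda\sum_\pm\int_\Omega\bigl(u\,\underline g_{\pm e}+z\,\underline w_{\pm e}\bigr).
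\]
By \eqref{eq:L1}, dropping the term $2K(\ell e)$ from $Q$ costs at most $C\Lambda\ell^{\gamma-N}$. By \eqref{eq:far}, so does removing the restriction $|x-y|<\ell$.
\end{proof}

\begin{proof}[\normalfont\bfseries Proof of Proposition~\ref{prop:directional}]
Set
\[
\mathcal R_e=\sum_\pm\Bigl(\int_{S_{\pm e}}|\nabla w|^p+\int_\Omega\bigl(u\,\underline g_{\pm e}+z\,\underline w_{\pm e}\bigr)\Bigr).
\]
We have $\int\chi(x)\,d\pi=\int\chi gu$ and $2-\frac q{q+1}=\frac{q+2}{q+1}$. Thus Lemmas~\ref{lem:gradient}, \ref{lem:power} and \ref{lem:interaction} give \eqref{eq:directional}.

For $h\in\{g,w\}$ and $x\in B_2$, polar coordinates and \eqref{eq:L1} give
\[
\E\,\underline h_e(x)\le\frac1{|B_{\ell/2}|}\int_{B_{\ell/2}(x)}h\le C\ell^{-N}.
\]
Using \eqref{eq:L1} again, the last two terms of $\mathcal R_e$ have mean at most $C\ell^{-N}$. The same bound gives $\E\,\one_{S_e}(x)\le C\ell^{-N}/w(x)$. We use this where $w>M$, and use \eqref{eq:known} where $w\le M$. This proves \eqref{eq:remainder}.
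\end{proof}

\section{Local estimates and proof of Theorem~\ref{thm:integral}}\label{sec:local}

\begin{proposition}\label{prop:local}
If $\delta>0$, every positive solution of \eqref{eq:integral} satisfies
\[
\int_{B_1}H\,dx\le C(N,\gamma,p,q,\sigma).
\]
\end{proposition}

Write $\mathcal I(\rho)=\int_{B_\rho}H$, which is finite for each solution. Fix $1\le\rho<\rho'\le2$ and $0<\varepsilon\le(\rho'-\rho)/10$, and put
\[
\ell=\varepsilon^{2N+2},\qquad\Omega=B_{\rho'} .
\]
We write $Y\lesssim Y'$ if
\[
Y-Y'\le C\varepsilon\,\mathcal I(\rho')+C\varepsilon^{-\beta},
\]
where $C$ and $\beta>0$ depend only on $N,\gamma,p,q,\sigma$. We write $Y\approx Y'$ if this holds in both directions.

Choose a smooth, radial, nonincreasing function $\phi$, equal to $1$ on $B_\rho$ and supported in $B_{\rho+\varepsilon}$, with $|D^j\phi|\le C\varepsilon^{-j}$ for $j\le2$. Set
\[
X=\phi x,\qquad\psi=-x\cdot\nabla\phi\ge0,\qquad\omega=x/|x|,\qquad E=\int\phi gu .
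\]
Then $DX=\phi\,\mathrm{Id}-\psi\,\omega\otimes\omega$.

\subsection{Comparison of the energies}

For $\zeta\in\{\phi,\psi\}$, we have
\[
\int\zeta(gu-wz)=\int\bigl(\zeta(x)-\zeta(y)\bigr)\,d\pi .
\]
The pairs with $|x-y|<\ell$ contribute at most $C\ell\varepsilon^{-2}\mathcal I(\rho')$. The other pairs are controlled by \eqref{eq:far}. Hence
\begin{equation}\label{eq:marginals}
\int\zeta gu\approx\int\zeta wz .
\end{equation}

Testing $-\Delta_pw=z$ with $\phi w$ and using Young's inequality, we get
\[
\Bigl|\int\phi|\nabla w|^p-\int\phi wz\Bigr|\le\varepsilon\,\mathcal I(\rho')+C\varepsilon^{1-2p}\int_\Omega w^p .
\]
The Gagliardo-Nirenberg inequality and \eqref{eq:L1} give $\int_\Omega w^p\le C(1+\mathcal I(\rho')^\theta)$, with $\theta=\theta(N,p)<1$. After another use of Young's inequality,
\begin{equation}\label{eq:energies}
\int\phi|\nabla w|^p\approx\int\phi wz\approx E .
\end{equation}

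\subsection{The Pohozaev identity}

Let $\Phi(x,y)=(X(x)-X(y))\cdot(x-y)/|x-y|^2$. The fields $gX$ and $wX$ belong to $W^{1,1}$ and have compact support. We have
\begin{equation}\label{eq:virial}
\int u\Div(gX)+\int z\Div(wX)=(N-\gamma)\int\Phi\,d\pi .
\end{equation}
To see this, replace $K$ by $c_{N,\gamma}(\eta^2+|x|^2)^{(\gamma-N)/2}$ in the formulas for $u$ and $z$. Integrate by parts and let $\eta\to0$. Dominated convergence applies because $\Phi$ is bounded and vanishes unless $x\in B_2$ or $y\in B_2$.

The two terms on the left of \eqref{eq:virial} are
\[
\int u\Div(gX)=\frac1{q+1}\int gu\bigl((N+\sigma)\phi-\psi\bigr),\qquad
\int z\Div(wX)=\int wz(N\phi-\psi)+\int z\,X\cdot\nabla w .
\]
Integrating by parts for the polynomials of Lemma~\ref{lem:approx} and passing to the limit, we find
\[
\int z\,X\cdot\nabla w=\Bigl(1-\frac Np\Bigr)\int\phi|\nabla w|^p
+\int\psi\Bigl(\frac1p|\nabla w|^p-|\nabla w|^{p-2}w_\omega^2\Bigr).
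\]

For $|x-y|<\ell$, Taylor's formula gives
\[
|\Phi-\phi(x)+\psi(x)D_{\omega(x)}|\le C\ell\varepsilon^{-2}\one_\Omega(x).
\]
For the other pairs we use $|\Phi|\le C/\varepsilon$ and \eqref{eq:far}. Thus
\[
\int\Phi\,d\pi\approx E-\int\psi(x)D_{\omega(x)}\,d\pi .
\]

Substitute these relations in \eqref{eq:virial}, and use \eqref{eq:marginals} and \eqref{eq:energies}. The coefficient of $E$ is
\[
\frac{N+\sigma}{q+1}+N+1-\frac Np-(N-\gamma)=\delta .
\]
Therefore
\begin{equation}\label{eq:pohozaev}
\delta E\approx\mathcal P,
\end{equation}
where
\[
\mathcal P=\int\psi\Bigl(\frac{q+2}{q+1}\,gu-\frac1p|\nabla w|^p+|\nabla w|^{p-2}w_\omega^2\Bigr)
-(N-\gamma)\int\psi(x)D_{\omega(x)}\,d\pi .
\]

\subsection{Averaging and iteration}

For each unit vector $e$, define
\[
\chi_e(x)=\frac{\psi(x)}{\Xi}\bigl(1-\varepsilon^{-2}|e-\omega(x)|\bigr)_+ ,
\]
where the constant $\Xi$ is chosen so that $\E\,\chi_e=\psi$. Since $\Xi\ge c\varepsilon^{2N-2}$, each $\chi_e$ satisfies the hypotheses of Section~\ref{sec:directional} with $\Lambda=C\varepsilon^{-2N-1}$.

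On the support of $\chi_e$ we have $|e-\omega|\le\varepsilon^2$. Hence
\[
|D_e-D_\omega|\le2\varepsilon^2,\qquad|w_e^2-w_\omega^2|\le2\varepsilon^2|\nabla w|^2 .
\]
As $\psi\le C/\varepsilon$, it follows that $\mathcal P\approx\E\,\mathcal P_e(\chi_e)$.

Apply Proposition~\ref{prop:directional} with $M=\Lambda\ell^{-N}\varepsilon^{-1}$. We have $\Lambda\ell=C\varepsilon$, and $\Lambda$, $\ell^{-1}$, $M$ are bounded by fixed powers of $1/\varepsilon$. So $\E\,\mathcal P_e(\chi_e)\lesssim0$. Since $\delta>0$, \eqref{eq:pohozaev} gives $E\lesssim0$. By \eqref{eq:energies}, $\mathcal I(\rho)\le\int\phi H\approx3E$. We conclude that
\begin{equation}\label{eq:step}
\mathcal I(\rho)\le C_1\varepsilon\,\mathcal I(\rho')+C_1\varepsilon^{-\beta},
\end{equation}
with $C_1$ and $\beta$ independent of the solution.

Let $\rho_j=2-2^{-j}$ and $\varepsilon_j=c_02^{-j}$, where $c_0\le1/20$ and $C_1c_0\le2^{-\beta-1}$. Iterating \eqref{eq:step} gives
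\[
\mathcal I(1)\le2^{-J(\beta+1)}\mathcal I(2)+C_1c_0^{-\beta}\sum_{j=0}^{J-1}2^{-j}.
\]
Letting $J\to\infty$ proves Proposition~\ref{prop:local}.

\subsection{Nonexistence by scaling}

\begin{proof}[\normalfont\bfseries Proof of Theorem~\ref{thm:integral}]
Suppose that a positive solution exists. By Proposition~\ref{prop:L1}, $q>p-1$, so
\[
(q+1)\alpha-N-\sigma=\frac{p(q+1)}{q+1-p}\,\delta>0 .
\]
Proposition~\ref{prop:local}, applied to the rescaled solution \eqref{eq:scaling}, gives
\[
\int_{B_R}|x|^\sigma u^{q+1}\,dx\le CR^{N+\sigma-(q+1)\alpha}\longrightarrow0\qquad(R\to\infty).
\]
Hence $u\equiv0$, a contradiction.
\end{proof}

\section{Existence and proof of Theorem~\ref{thm:main}}\label{sec:existence}

We use the shooting and degree argument of Liu, Guo and Zhang \cite{LGZ} and of Li and Villavert \cite{LV}. Throughout, $m=2k+1$.

\subsection{The problem in a ball}

\begin{lemma}\label{lem:ball}
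Under \eqref{eq:existence}, system \eqref{eq:system} has no positive radial solution in a ball $B_R$ with $u_0=\dots=u_{2k}=0$ on $\partial B_R$.
\end{lemma}

\begin{proof}
Suppose there is one. Then $u_j'(R)<0$ for all $j$. The weight causes no boundary terms at the origin, since $u_{2k}'=O(r^{1+\sigma})$ and $N+\sigma>0$.

Integration by parts shows that the following integrals over $B_R$ have a common value $E_0>0$:
\[
\int u_ju_{2k+1-j}\ \ (0\le j\le k),\qquad
\int\nabla u_j\cdot\nabla u_{2k-j}\ \ (0\le j<k),\qquad
\int|\nabla u_k|^p .
\]
The Rellich and Pohozaev identities give, for $0\le j<k$,
\begin{align*}
-\int\bigl(u_{j+1}\,x\cdot\nabla u_{2k-j}+u_{2k+1-j}\,x\cdot\nabla u_j\bigr)
&=(N-2)E_0+R\int_{\partial B_R}u_j'u_{2k-j}' ,\\
-\int u_{k+1}\,x\cdot\nabla u_k&=\Bigl(\frac Np-1\Bigr)E_0+\frac{p-1}pR\int_{\partial B_R}|u_k'|^p .
\end{align*}
The sum of all the left-hand sides is
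\[
-\sum_{j=1}^k\int x\cdot\nabla(u_ju_{2k+1-j})-\int|x|^\sigma u_0^q\,x\cdot\nabla u_0
=\Bigl(kN+\frac{N+\sigma}{q+1}\Bigr)E_0 .
\]
The boundary terms are positive. Hence $\frac{N+\sigma}{q+1}>\frac Np-1-2k$, contrary to \eqref{eq:existence}.
\end{proof}

\subsection{Completion of the proofs}

\begin{proof}[\normalfont\bfseries Proof of Theorem~\ref{thm:main}]
If \eqref{eq:existence} fails, nonexistence follows from Proposition~\ref{prop:reduction} and Theorem~\ref{thm:integral}. Assume now \eqref{eq:existence}, so that $N>mp$.

\proofstep{Step 1: The shooting map.}
Let $\Sigma=\{a\in[0,\infty)^m:\sum_ja_j=1\}$. For $a$ in the relative interior of $\Sigma$, consider
\[
u_j(r)=a_j-\int_0^r\Bigl(s^{1-N}\int_0^st^{N-1}u_{j+1}(t)\,dt\Bigr)^{\theta_j}ds,\qquad0\le j\le2k,
\]
where $\theta_k=1/(p-1)$ and $\theta_j=1$ otherwise. Since $a_j>0$ and $\sigma>-2$, the contraction principle gives a unique solution near $r=0$. It continues, depends continuously on $a$, and is strictly decreasing as long as all components are positive.

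Let $R(a)$ be the first zero of any component. If $R(a)=\infty$ for some $a$, we have a radial entire solution. Suppose instead that $R(a)$ is always finite. Define $\Psi(a)=(u_0,\dots,u_{2k})(R(a))$ for interior $a$, and $\Psi(a)=a$ on $\partial\Sigma$.

\proofstep{Step 2: Continuity.}
The quantities $r^{N-1}|u_j'|^{1/\theta_j}$ increase with $r$. So, near the first zero, all the $|u_j'|$ are bounded above and below by positive constants, locally uniformly in $a$. This gives continuity of $R$ and $\Psi$ at interior points.

Let $a\in\partial\Sigma$. There is an index $j$ with $a_j=0$ and $a_{j+1}>0$, where indices are taken modulo $m$. Consider interior points $a'\to a$. While the solution stays positive its components are at most $1$, so they are equicontinuous at $r=0$, uniformly in $a'$. On a fixed small interval, and up to $R(a')$, the source of $u_j$ is therefore at least $c$, or at least $cr^\sigma$ if $j=2k$. Hence $u_j(r)\le a_j'-cr^b$ there, for some $b>0$. Thus $R(a')\to0$ and $\Psi(a')\to a$.

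\proofstep{Step 3: Conclusion.}
By Lemma~\ref{lem:ball}, $\Psi$ never vanishes. It has nonnegative components, at least one of which is zero. So $\Psi/\sum_j\Psi_j$ is a retraction of the simplex $\Sigma$ onto its boundary, which is impossible.
\end{proof}

\begin{proof}[\normalfont\bfseries Proof of Corollary~\ref{cor:universal}]
Put $\mathcal M=\sum_{j=0}^{2k}u_j^{1/\alpha_j}$, and suppose that the estimate fails. The doubling lemma \cite[Lemma~5.1]{PQS} gives solutions $u^{(i)}$ in domains $U_i$ and points $x_i$ with the following property. If $\lambda_i=1/\mathcal M_i(x_i)$, then $B_{i\lambda_i}(x_i)\subset U_i$ and $\mathcal M_i\le2/\lambda_i$ on this ball.

The functions $\lambda_i^{\alpha_j}u_j^{(i)}(x_i+\lambda_ix)$ solve \eqref{eq:system} in $B_i$ and are uniformly bounded. By the interior estimates of \cite{DB,To}, a subsequence converges in $C^1_{\rm loc}$ to a nonnegative entire solution with $\mathcal M(0)=1$.

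By the strong maximum principle, each component of the limit is either positive or identically zero. If one vanishes, so does its source, and hence so do all the components. Since $\mathcal M(0)=1$, the limit is positive. This contradicts Theorem~\ref{thm:main}.
\end{proof}

\end{document}
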